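\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\bfa}{{\bf a}}
\newcommand{\bfb}{{\bf b}}
\newcommand{\bfc}{{\bf c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Irr}{Irr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}

\title{Wall-crossing and the freeness of Shi-Catalan arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abe and Terao showed that the cone over every Shi-Catalan deformation of a
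Weyl arrangement is free. We give a short, case-free proof of this theorem.
Moving a Shi arrangement from alcove to alcove shows that the leading terms
of its lowest-degree vector fields satisfy a first-order differential
equation. A dimension count over the irreducible representations of the Weyl
group shows that these vector fields give a basis, and an averaging argument
adds the Catalan hyperplanes. The proof needs no freeness theorem for
multiarrangements, no local-to-global criterion and no computation in rank two.
\end{abstract}

\section{Introduction}

Let $\Phi\subset V^*$ be a reduced crystallographic root system, where $V$ is
a Euclidean space of dimension $\ell$. Denote by $W$ its {\bf Weyl group}, by
$s_\alpha\in W$ the reflection attached to $\alpha\in\Phi$, and by $\Phi_+$ a
positive system. We call the hyperplanes
\[
H_{\alpha,j}:=\{x\in V\mid \alpha(x)=j\}\qquad(\alpha\in\Phi,\ j\in\Z)
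\]
{\bf root hyperplanes}. Those through the origin, $H_\alpha:=H_{\alpha,0}$,
form the {\bf Weyl arrangement} $\A$. Given $\bfa,\bfb:\A\to\Z_{\ge0}$, write
$a_\alpha:=\bfa(H_\alpha)$ and $b_\alpha:=\bfb(H_\alpha)$, and put
\[
\A^{[-\bfa,\bfb]}:=\{H_{\alpha,j}\mid \alpha\in\Phi_+,\ j\in\Z,\
-a_\alpha\le j\le b_\alpha\}.
\]
Our terminology for arrangements is that of \cite{OT}.

\begin{define}[\cite{AT}]
The arrangement $\A^{[-\bfa,\bfb]}$ is {\bf Shi-Catalan} if $\bfa$ and $\bfb$
are constant on $W$-orbits and $b_\alpha-a_\alpha\in\{0,1\}$ for all
$\alpha\in\Phi$.
\end{define}

We also allow $(a_\alpha,b_\alpha)=(-1,0)$, in which case no hyperplane
parallel to $H_\alpha$ occurs. Our purpose is to give a new proof of the
following theorem.

\begin{theorem}[Abe-Terao \cite{AT}]\label{main}
The cone $\bfc\A^{[-\bfa,\bfb]}$ over any Shi-Catalan arrangement is free.
\end{theorem}

The proof also yields the exponents. Put
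\[
C:=\{\alpha\in\Phi\mid a_\alpha=b_\alpha\},\qquad
\kappa:=\frac{2}{\ell}\sum_{\alpha\in\Phi_+}b_\alpha ,
\]
and let $m^{(1)},\dots,m^{(\ell)}$ be the exponents of the arrangement
$\{H_\alpha\mid\alpha\in C\}$ in $V$. For irreducible $W$, the number $\kappa$
is denoted by $\bfb\cdot{\bf h}$ in \cite{AT}.

\begin{cor}[\cite{AT}]\label{exponents}
Let $\A^{[-\bfa,\bfb]}$ be Shi-Catalan, and let $W$ act irreducibly on $V$.
Then the cone has exponents $(1,\kappa+m^{(1)},\dots,\kappa+m^{(\ell)})$, with
one exception: for the type $G_2$ with $\bfa=\bfb$ and $\kappa$ odd, the
exponents are $(1,\kappa+2,\kappa+4)$.
\end{cor}

If the cone has exponents $(1,d_1,\dots,d_\ell)$, then $\A^{[-\bfa,\bfb]}$ has
$\prod_i(1+d_i)$ chambers, by Terao's factorization theorem and Zaslavsky's
theorem (see \cite{OT}).

For constant $\bfa$ and $\bfb$, Theorem \ref{main} is a conjecture of Edelman
and Reiner \cite{ER}, which Yoshinaga \cite{Y} proved by combining his
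local-to-global criterion with Terao's theorem on Coxeter multiarrangements
\cite{T}. The proof in \cite{AT} uses the same criterion, the freeness of
equivariant multiarrangements \cite{ATW}, and separate arguments for $A_2$,
$B_2$ and $G_2$. A uniform proof for $\bfa=\bfb$ was found by Abe, Enomoto,
Feigin and Yoshinaga \cite{AEFY}. It relies on the Cherednik algebra theory of
quasi-invariants \cite{BC} and on a comparison of homogeneous with
non-homogeneous quasi-invariants \cite{EtR}. Recently Suyama \cite{S} gave
uniform formulas for Catalan and Shi bases with constant multiplicities, taking
the Catalan freeness and \cite{T} as input. Each of these arguments first
needs a free multiarrangement at infinity and then lifts its basis. We work in
the affine arrangement from the start, so nothing has to be lifted. Apart from
standard facts on alcoves, graded modules and representations of finite groups,
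our proof of Theorem \ref{main} quotes only the classical invariant theory in
Theorem \ref{chevalley}.

Several ideas are borrowed. The modules $M(\B,U)$ below are affine analogues of
the vector-valued quasi-invariants of Berest and Chalykh \cite{BC}, which were
related to multiarrangements in \cite{AEFY}. The operator $1+k\Delta$ of Lemma
\ref{reflection} is an intertwiner familiar from graded affine Hecke algebras
\cite{L,Cher}, and related corrected reflections act on Shi derivations in
\cite{AT2,S}. Equation \eqref{KZ} is the Knizhnik-Zamolodchikov equation, which
says that the Dunkl operators \cite{Du} annihilate $\eta$. Obtaining these
operators from translations goes back to Cherednik \cite{Cher}. The permutation
in Proposition \ref{shi} is, up to conventions, Opdam's KZ twist \cite{Op},
and our count is an elementary counterpart of the counting of simple modules in
category $\mathcal O$ \cite{GGOR,BC}. No result of these works is used in the
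proof. Our contribution is to derive \eqref{KZ} directly by wall-crossing, to
run the count on the affine arrangement, and to deduce all the remaining cases
from the Shi cases.

Section 2 contains the definitions and two elementary lemmas. In Section 3 we
treat the cases $\bfb=\bfa+1$. In Section 4 we finish the proof of Theorem
\ref{main} and compute the exponents.

\section{Basic notions and their properties}

Let $S$ be the graded ring of polynomial functions on $V$, and let $S_+$ be its
ideal of elements without constant term. All $W$-modules are real and
finite-dimensional. For a $W$-module $U$ we regard $S\otimes U$ as the space of
polynomial maps $V\to U$, and we write $U^\alpha$ for the subspace of $U$ fixed
by $s_\alpha$.

The group $\Lambda:=\{\lambda\in V\mid\alpha(\lambda)\in\Z\text{ for all }
\alpha\in\Phi\}$ spans $V$. The affine maps $g(x)=wx+\lambda$ with $w\in W$ and
$\lambda\in\Lambda$ form a group which permutes the root hyperplanes and
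contains the reflection in each of them. It acts on $S\otimes U$ by
\[
(g\theta)(x):=w\bigl(\theta(g^{-1}x)\bigr).
\]

For a finite set $\B$ of root hyperplanes, define the $S$-module
\[
M(\B,U):=\{\theta\in S\otimes U\mid \theta(H_{\alpha,j})\subseteq U^\alpha
\text{ for all }H_{\alpha,j}\in\B\}.
\]
The {\bf leading term} of $\theta\neq0$ is its homogeneous part of highest
degree. Let $L(\B,U)$ be the graded $S$-module spanned by the leading terms of
the elements of $M(\B,U)$. Each of its nonzero homogeneous elements is itself
such a leading term, and $L(\B,U)\ne0$ whenever $U\neq0$. Both $M$ and $L$
commute with direct sums in $U$. For $g(x)=wx+\lambda$ we have
\begin{equation}\label{equivariance}
M(g\B,U)=gM(\B,U),\qquad L(g\B,U)=wL(\B,U).
\end{equation}

The first lemma is standard; compare \cite[Lemma 4.1]{S}.

\begin{lemma}\label{cone}
If $L(\B,V)$ is generated by $\ell$ homogeneous elements, of degrees
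$d_1,\dots,d_\ell$, then $\bfc\B$ is free with exponents $(1,d_1,\dots,d_\ell)$.
\end{lemma}

\begin{proof}
Since $V^\alpha=\ker\alpha$, the module $M(\B,V)$ consists of the polynomial
vector fields tangent to $\B$. Let $x_0=0$ be the hyperplane at infinity. The
derivation module of $\bfc\B$ is $S[x_0]\theta_E\oplus D_0$, where $\theta_E$
is the Euler derivation and $D_0$ consists of the logarithmic derivations that
kill $x_0$. Setting $x_0=1$ identifies the degree $n$ part of $D_0$ with the
elements of $M(\B,V)$ of degree at most $n$. Hence
$D_0/x_0D_0\cong L(\B,V)$. By the graded Nakayama lemma, $D_0$ is generated by
$\ell$ elements of degrees $d_1,\dots,d_\ell$. They form a basis because $D_0$
has rank $\ell$.
\end{proof}

\begin{lemma}\label{reflection}
Let $s$ be the reflection in $H=H_{\alpha,n}$. Suppose that $H\in\B$ and
$s\B=\B$, and put
\[
\Delta\theta:=\frac{\theta-s\theta}{\alpha-n}.
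\]

(i) The operator $\Delta$ maps $M(\B,U)$ into itself.

(ii) Let $k$ be a positive integer. If $\theta\in M(\B\cup\{H_{\alpha,n+k}\},U)$,
then $\theta+k\Delta\theta\in M(\B\cup\{H_{\alpha,n-k}\},U)$.
\end{lemma}

\begin{proof}
(i) Let $\theta\in M(\B,U)$. Then $\theta-s\theta$ lies in $M(\B,U)$, and it
vanishes on $H$ because $\theta(H)\subseteq U^\alpha$. So $\Delta\theta$ is a
polynomial map. It satisfies the condition on each $H'\in\B\setminus\{H\}$,
since $H'\setminus H$ is dense in $H'$. It satisfies the condition on $H$,
since $s(\Delta\theta)=\Delta\theta$.

(ii) By (i), only the condition on $H_{\alpha,n-k}$ remains. On this hyperplane
$\theta+k\Delta\theta$ coincides with $s\theta$, which satisfies the condition
because $H_{\alpha,n-k}=sH_{\alpha,n+k}$.
\end{proof}

For $\eta\in S\otimes U$ define the rational map
\[
\Delta_\alpha\eta:=\frac{\eta-s_\alpha\eta}{\alpha},
\qquad\text{so that}\quad\Delta_{-\alpha}=-\Delta_\alpha .
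\]
If $\theta\in M(\B,U)$ in Lemma \ref{reflection} has leading term $\eta$ of
degree $d$, then
\begin{equation}\label{top}
\Delta\theta=\Delta_\alpha\eta+(\text{terms of degree}<d-1).
\end{equation}

In Section 4 we shall need the following classical facts.

\begin{theorem}[{\cite{Chev}, \cite[Ch.~V, \S5]{B}}]\label{chevalley}
Let $G$ be the Weyl group of a root system in $V^*$, which need not span
$V^*$, and let $\delta$ be the product of its positive roots.

(i) There is a graded $G$-submodule $\Harm\subseteq S$, isomorphic to the
regular representation, such that multiplication $S^G\otimes\Harm\to S$ is
bijective.

(ii) A polynomial $f$ satisfies $gf=\det(g)f$ for all $g\in G$ if and only if
$f\in\delta S^G$.
\end{theorem}

\section{The Shi cases}

An {\bf alcove} is a connected component of the complement of all root
hyperplanes. For a point $p$ in an alcove, put
\[
\B_p:=\{H_{\alpha,j}\mid \alpha\in\Phi,\ j\in\Z,\ |j-\alpha(p)|<b_\alpha\}.
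\]
This set depends only on the alcove of $p$, because the $b_\alpha$ are
integers. We have $g\B_p=\B_{gp}$, because $\bfb$ is constant on $W$-orbits.
Fix a point $o$ with $0<\alpha(o)<1$ for all $\alpha\in\Phi_+$. Then $\B_o$ is
the Shi arrangement $\A^{[1-\bfb,\bfb]}$.

In the next lemma the set $\K$ will be empty until Section 4.

\begin{lemma}[wall-crossing]\label{wall}
Let $p$ and $q$ lie in adjacent alcoves with common wall $H_{\alpha,n}$, where
$\alpha\in\Phi$ and $\alpha(p)>n>\alpha(q)$. Let $\K$ be a finite set of root
hyperplanes stable under the reflection $s$ in this wall. If
$\theta\in M(\B_p\cup\K,U)$ has leading term $\eta$ of degree $d$, then there is
$\theta'\in M(\B_q\cup\K,U)$ with
\[
\theta'=\theta+b_\alpha\Delta_\alpha\eta+(\text{terms of degree}<d-1).
\]
In particular, $L(\B_p\cup\K,U)=L(\B_q\cup\K,U)$.
\end{lemma}

\begin{proof}
Put $k=b_\alpha$. If $k=0$, then $\B_p=\B_q$ and we take $\theta'=\theta$. Let
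$k>0$. Since $\B_q=s\B_p$, the set $\B:=(\B_p\cap\B_q)\cup\K$ is $s$-stable. It
contains $H_{\alpha,n}$, and
\[
\B_p\cup\K=\B\cup\{H_{\alpha,n+k}\},\qquad
\B_q\cup\K=\B\cup\{H_{\alpha,n-k}\}.
\]
By Lemma \ref{reflection} (ii) and \eqref{top}, we may take
$\theta'=\theta+k\Delta\theta$. This element has leading term $\eta$, so the last
assertion follows by symmetry in $p$ and $q$.
\end{proof}

Any two alcoves are joined by a chain of adjacent alcoves. Therefore
$L(U):=L(\B_p,U)$ does not depend on $p$, and it is $W$-stable by
\eqref{equivariance}.

\begin{lemma}\label{equation}
Every homogeneous element $\eta$ of least degree in $L(U)$ satisfies
\begin{equation}\label{KZ}
\partial_\lambda\eta=\sum_{\alpha\in\Phi_+}b_\alpha\,\alpha(\lambda)\,
\frac{\eta-s_\alpha\eta}{\alpha}\qquad(\lambda\in V),
\end{equation}
where $\partial_\lambda$ is the derivative in the direction $\lambda$.
\end{lemma}

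\begin{proof}
By linearity we may assume $\lambda\in\Lambda$. Let $d=\deg\eta$, and choose
$\theta\in M(\B_o,U)$ with leading term $\eta$. Apply Lemma \ref{wall} along a
chain of adjacent alcoves from $o$ to $o+\lambda$. For $\alpha\in\Phi_+$, a step
that lowers the integer part of $\alpha$ adds $b_\alpha\Delta_\alpha\eta$ in
degree $d-1$, and a step that raises it subtracts the same term. The net rise
is $\alpha(\lambda)$. We thus obtain $\theta'\in M(\B_{o+\lambda},U)$ with
\[
\theta'=\theta-\sum_{\alpha\in\Phi_+}b_\alpha\alpha(\lambda)\Delta_\alpha\eta
+(\text{terms of degree}<d-1).
\]
By \eqref{equivariance}, the map $x\mapsto\theta'(x+\lambda)-\theta(x)$ belongs
to $M(\B_o,U)$. Its degree is less than $d$, so it is zero. The vanishing of its
part of degree $d-1$ is \eqref{KZ}.
\end{proof}

Fix a point $v\in V$ lying on no $H_\alpha$.

\begin{lemma}\label{values}
Let $T\subseteq S\otimes U$ be a $W$-submodule whose elements satisfy
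\eqref{KZ}, and let $Y\subseteq U$ be the span of all values of all elements of
$T$. Then $Y$ is a $W$-submodule, and evaluation at $v$ maps $T$ onto $Y$.
\end{lemma}

\begin{proof}
The first claim follows from $w(\eta(x))=(w\eta)(wx)$. For the second, let
$\xi\in U^*$ kill $\eta(v)$ for all $\eta\in T$. We must show that the space of
polynomials $E:=\{\xi\circ\eta\mid\eta\in T\}$ is zero. Suppose that all its
elements vanish at $v$ to order at least $n$, as they do for $n=1$. By
\eqref{KZ}, their first derivatives are combinations of elements of $E$ with
coefficients regular at $v$, so they too vanish to order at least $n$. Hence
the elements of $E$ vanish at $v$ to order at least $n+1$. By induction, $E=0$.
\end{proof}

We need the next statement only for the summands of $V$, but its proof uses all
irreducible modules at once. Let $\Irr W$ be the finite set of their
isomorphism classes. Put
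\[
Z:=\sum_{\alpha\in\Phi_+}b_\alpha(1-s_\alpha)\in\R W,\qquad
\nu(U):=\tr(Z|_U)=\sum_{\alpha\in\Phi_+}2b_\alpha\codim U^\alpha .
\]

\begin{prop}\label{shi}
For each $U\in\Irr W$, choose an irreducible $W$-submodule $T_U$ of the
nonzero homogeneous part of least degree of $L(U)$. Then $\dim T_U=\dim U$, this
degree is $\nu(U)/\dim U$, and any $\R$-basis of $T_U$ is an $S$-basis of
$L(U)$.
\end{prop}

\begin{proof}
{\em Step 1: the dimensions.}
Fix $\tau\in\Irr W$. Let $U_1,\dots,U_r$ be the distinct $U\in\Irr W$ with
$T_U\cong\tau$, and choose isomorphisms $\varphi_i:\tau\to T_{U_i}$. By Lemma
\ref{equation}, we may apply Lemma \ref{values} to
\[
T:=\{(\varphi_1(t),\dots,\varphi_r(t))\mid t\in\tau\}
\subseteq S\otimes(U_1\oplus\dots\oplus U_r).
\]
The resulting submodule $Y$ has a nonzero projection to every $U_i$. The $U_i$
are irreducible and pairwise non-isomorphic, so $Y$ is their whole direct sum.
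Hence
\[
\sum_{U:\ T_U\cong\tau}\dim U\le\dim\tau ,
\]
which is also true when $r=0$. Summing over $\tau$ gives
$\sum_{U\in\Irr W}\dim U$ on both sides, so equality holds for every $\tau$.
The map $U\mapsto T_U$ is therefore surjective, hence a permutation of
$\Irr W$. Thus $r=1$ for every $\tau$, and evaluation at $v$ is a linear
isomorphism $T_U\to U$.

\smallskip
{\em Step 2: the degrees.}
Let $d$ be the degree of the elements of $T_U$. Evaluating \eqref{KZ} at $x$
with $\lambda=x$ gives $d\,\eta=Z\eta$ for $\eta\in T_U$, by Euler's identity.
Let $J_U\in S$ be the determinant of a basis of $T_U$, taken with respect to a
basis of $U$. By Step 1, $J_U$ is nonzero, and its degree is
$d\dim T_U=\nu(T_U)$.

For $\theta\in M(\B_o,U)$ and $\alpha\in\Phi_+$, the component of $\theta$ in the
$(-1)$-eigenspace of $s_\alpha$ on $U$ vanishes on $2b_\alpha$ hyperplanes
parallel to $H_\alpha$. So the same component of its leading term is divisible
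by $\alpha^{2b_\alpha}$. It follows that the determinant of any $\dim U$ elements
of $L(U)$ is divisible by
\[
Q_U:=\prod_{\alpha\in\Phi_+}\alpha^{2b_\alpha\codim U^\alpha},
\]
a polynomial of degree $\nu(U)$. In particular $\nu(T_U)\ge\nu(U)$. Since
$U\mapsto T_U$ is a permutation, summing over $U$ shows that equality holds for
every $U$. So $d=\nu(U)/\dim U$, and $J_U$ is a nonzero constant multiple of
$Q_U$. By Cramer's rule, as in Saito's criterion, every element of $L(U)$ is a
unique $S$-linear combination of the chosen basis of $T_U$.
\end{proof}

Applying the proposition to the irreducible summands of $V$, we obtain a graded
$W$-submodule $T\subseteq L(V)$ such that multiplication gives a
$W$-equivariant isomorphism of graded $S$-modules
\begin{equation}\label{tensor}
S\otimes T\cong L(V),\qquad \dim T=\ell .
\end{equation}
Together with Lemma \ref{cone}, this proves Theorem \ref{main} for
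$\bfb=\bfa+1$.

\section{The remaining cases}

Now let $\A^{[-\bfa,\bfb]}$ be any Shi-Catalan arrangement. The set
$C=\{\alpha\in\Phi\mid a_\alpha=b_\alpha\}$ is $W$-stable, so it is a root
system, possibly empty. Let $G$ be its Weyl group, let $\delta$ be the product of
the roots in $C\cap\Phi_+$, and let $\Harm$ be as in Theorem \ref{chevalley}.
The set
\[
\K:=\{H_{\alpha,j}\mid\alpha\in C,\ |j|\le b_\alpha\}
\]
is $W$-stable, and $\A^{[-\bfa,\bfb]}=\B_o\cup\K$. We compare the modules
\[
N:=L(\B_o\cup\K,V)\subseteq P:=L(V).
\]

\begin{lemma}\label{invariants}
The $S$-module $N$ is generated by the invariants $P^G$.
\end{lemma}

\begin{proof}
The alcoves of the points $wo$ $(w\in W)$ are joined to one another across walls
through the origin. By Lemma \ref{wall} and \eqref{equivariance},
\[
N=L(\B_{wo}\cup\K,V)=wN\qquad(w\in W).
\]
Given $\alpha\in C$, choose $w$ so that $H_\alpha$ is a wall of the alcove of
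$wo$. The sets $\B_{wo}$ and $s_\alpha\B_{wo}$ differ at most in the hyperplanes
$H_{\alpha,\pm b_\alpha}$, which belong to $\K$. So $\B_{wo}\cup\K$ is
$s_\alpha$-stable, and it contains $H_\alpha$. Lemma \ref{reflection} (i) and
\eqref{top} now give $\Delta_\alpha N\subseteq N$, that is,
\[
\eta-s_\alpha\eta\in\alpha N\qquad(\eta\in N,\ \alpha\in C).
\]
Thus $G$ acts trivially on $N/S_+N$, and each element of $N$ is congruent to its
$G$-average modulo $S_+N$. By the graded Nakayama lemma, $N$ is generated by
$N^G$.

It remains to show that every $\eta\in P^G$ lies in $N$. Multiplication by
$\prod_{\alpha\in C\cap\Phi_+}(\alpha+b_\alpha)$ maps $M(\B_o,V)$ into
$M(\B_o\cup\K,V)$, so $\delta P\subseteq N$. Hence we can write
$\delta\eta=\sum_if_i\eta_i$ with $f_i\in S$ and $\eta_i\in N^G$. Apply
$\varepsilon:=|G|^{-1}\sum_{g\in G}\det(g)g$ to both sides. By Theorem
\ref{chevalley} (ii), we get $\delta\eta=\sum_i\varepsilon(f_i)\eta_i$, and each
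$\varepsilon(f_i)$ is divisible by $\delta$. Dividing by $\delta$ gives
$\eta\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{tensor} and Theorem \ref{chevalley} (i),
\[
P^G\cong(S\otimes T)^G\cong S^G\otimes(\Harm\otimes T)^G .
\]
Since $\Harm$ is the regular representation of $G$, the graded space
$(\Harm\otimes T)^G$ has dimension $\dim T=\ell$. By Lemma \ref{invariants}, $N$
is generated by $\ell$ homogeneous elements. Lemma \ref{cone} shows that
$\bfc\A^{[-\bfa,\bfb]}$ is free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponents}]
Here $T=T_V$ is irreducible and lies in degree $\nu(V)/\ell=\kappa$. By the
preceding proof, the exponents are $(1,\kappa+e_1,\dots,\kappa+e_\ell)$, where
the $e_i$ are the degrees in $\Harm$ of a homogeneous basis of
$(\Harm\otimes T)^G$. They depend only on the $G$-module $T$. Taking $\bfb=0$
with the same $C$, so that $T=V$ consists of the constant maps, we see that the
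$e_i$ are the $m^{(i)}$ whenever $T\cong V$ as $G$-modules. It remains to
identify $T$.

First, each $s_\alpha$ acts on $T$ as a reflection. Recall that $J_V$ is a nonzero
multiple of $\prod_{\alpha\in\Phi_+}\alpha^{2b_\alpha}$. If $b_\alpha=0$, then
evaluation at a general point of $H_\alpha$ is an isomorphism $T\to V$ commuting
with $s_\alpha$. If $b_\alpha>0$, we use the identity
\[
\frac{\partial_\lambda J_V}{J_V}=\sum_{\beta\in\Phi_+}b_\beta\,
\tr\bigl((1-s_\beta)|_T\bigr)\frac{\beta(\lambda)}{\beta},
\]
which follows from \eqref{KZ}. Its residue along $H_\alpha$ gives
$\tr((1-s_\alpha)|_T)=2$.

Give $T$ an invariant inner product, and choose unit $(-1)$-eigenvectors
$t_1,\dots,t_\ell$ of the simple reflections $s_1,\dots,s_\ell$. They span a
submodule, so they form a basis of $T$. If $s_is_j$ has order $m_{ij}$ in $W$
$(i\ne j)$, then $(t_i,t_j)=\cos(r\pi/m_{ij})$ for some integer $r$ with
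$0<r<m_{ij}$. The Coxeter graph is a tree and $T$ is irreducible, so
$(t_i,t_j)\neq0$ on each edge. After changing signs we may assume that these
products are negative. Then $(t_i,t_j)=-\cos(\pi/m_{ij})$ whenever
$m_{ij}\le4$. Hence $T\cong V$, unless $W$ is of the type $G_2$ and $T$ is the
module $V'$ with $(t_1,t_2)=-1/2$.

For $G_2$, the element $-1=(s_1s_2)^3$ acts trivially on $V'$, and it acts on $T$
by $(-1)^{\kappa+1}$. So $T\cong V'$ exactly when $\kappa$ is odd. If $C\neq\Phi$,
then $G$ is trivial or of the type $A_2$, and $V'\cong V$ as $G$-modules. If
$C=\Phi$, let $\zeta$ be a complex coordinate on the Euclidean plane $V$. The two
copies of $V'$ in $\Harm\cong S/S_+^WS$ are spanned by the real and imaginary
parts of $\zeta^2$ and of $\zeta^4$. This gives $(e_1,e_2)=(2,4)$ in the
exceptional case.
\end{proof}

\end{document}
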